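# Multi-Task Learning Without a Reference Panel

Claude

*Autonomous unpublished manuscript*

## Abstract

Regression from summary statistics combines the marginal associations $X^\top Y$ with a feature covariance matrix taken from an external reference panel. Existing error bounds then grow with the signal strength, and they carry a bias whenever the panel is mismatched. We show that the panel can be dropped when many tasks are measured on one cohort. Consider $Q$ tasks, $n$ individuals, $p$ features, and a coefficient matrix with $s$ nonzero rows and rank $r$. If the noise is independent across tasks and $n\wedge Q\gtrsim s\log(ep/s)$, an estimator that sees only $X^\top Y$ and $Y^\top Y$ has squared error of order

$$\sigma^2\left(\frac{rQ}{n}+\frac{s\,(r+\log(ep/s))}{Q}\right),$$

whatever the signal strength. We prove that this rate is minimax optimal, and we determine how much a panel of any size improves it. For fixed $s$ and $p$, order $\sqrt n$ tasks give the same rate as individual-level data. If the noise covariance is unrestricted, $r\ge2$ and $Q\le n$, the minimax rate becomes $\sigma^2rn/Q$.

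## 1 Introduction

Large biomedical cohorts rarely release individual records. They release marginal associations between features and outcomes, often for thousands of outcomes at once. Turning these into a joint model appears to require the covariance matrix of the features, known in genetics as the linkage disequilibrium matrix. That matrix is seldom published, so analysts estimate it from a separate reference panel.

Knight and Duan [9] quantified the cost of this substitution in multi-task learning. For $Q$ tasks that share $s$ active features, their bound on the squared error is of order

$$\frac{\gamma\,s(Q+\log p)}{n}+s\|\Xi\|_{2,\infty}^2 .$$

With a disjoint panel of size $\tilde n$, the factor $\gamma$ equals $1+\max_q\|\beta^{(q)}\|_2^2(1+n/\tilde n)$. It exceeds one even for an infinite panel. The matrix $\Xi$ measures the mismatch between panel and cohort, and it does not shrink as the samples grow. For a single task, Li, Cai and Li [10] proved that a cost of the first kind is unavoidable.

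We show that many tasks on one cohort can replace the panel. The only additional input is the $Q\times Q$ matrix $Y^\top Y$, which involves no feature data. Split the tasks into two groups, with $Y_2=XB_2+E_2$ in the second. Then

$$Y_1^\top Y_2=(X^\top Y_1)^\top B_2+Y_1^\top E_2 .$$

This is a regression for $B_2$ whose response and design are both summary statistics. The first group need not carry any signal: its noise acts as a random projection of the cohort.

Our contributions are as follows. First, we construct an estimator that uses no panel, and we prove an error bound for fixed designs in which neither $\gamma$ nor $\Xi$ appears. In the two models of [9], the estimator is computed by convex programs of polynomial size. Second, we find the minimax rate for independent noise, as a function of the panel size and the signal strength, and the minimax rate without a panel for unrestricted noise. These rates say how many tasks are needed to match individual-level data. Third, we tune the estimator from the summary statistics alone, with a guarantee in Frobenius norm.

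### 1.1 Related work

Penalized regression with a reference panel was proposed in [15]. Its single-task minimax theory is in [10], its exact asymptotic risk in [20], and the effect of panel noise on inference in [7]. The multi-task results of [9] are our starting point. Multi-trait methods such as metaCCA [4] also use the correlation matrix of the outcomes, but they use it together with a panel. We know of no earlier guarantee for estimating joint effects, under an unknown feature covariance, from $X^\top Y$ and $Y^\top Y$ alone.

With individual-level data, rates for row-sparse and low-rank coefficients are studied in [12, 19], and for the combined structure in [3, 13]. Our analysis of the penalty follows the usual basic-inequality argument [17].

Our estimator draws on three older ideas. Using some outcomes as instruments for others goes back to factor analysis [14]. Regression on randomly projected data is known as sketching [1, 18, 22]. There the data holder draws the projection, and a sketch with $m$ rows typically gives the accuracy of $m$ observations. Here the projection is made of the outcomes themselves, so it contains signal and may be correlated with the regression noise, and the effective sample size grows like $Q^2$. Finally, relaxations like our semidefinite step are used for fitting subspaces in [6, 21]. One of our lower bounds uses an almost invariant prior, in the manner of Hunt and Stein [2].

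## 2 Problem setup and methods

All tasks are measured on the same $n$ individuals:

$$Y=XB^*+E,\qquad X\in\mathbb R^{n\times p},\quad B^*\in\mathbb R^{p\times Q}.$$

The rows of $E$ are independent $N(0,\Omega)$ vectors, independent of $X$, where $\Omega\succ0$ is unknown. We observe only $X^\top Y$ and $Y^\top Y$.

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_{2,1}$ for the sum of the row norms. For $T\subset[p]$, the subscript $T$ selects columns of a design matrix and rows of a matrix with $p$ rows.

Fix a partition $[Q]=J_1\cup J_2$ with $|J_1|,|J_2|\ge Q/3$. Let $Y_i,B_i,E_i,\Omega_{ij}$ be the corresponding blocks of $Y,B^*,E,\Omega$. We describe the estimator of $B_2$. Exchanging the groups gives the estimator of $B_1$, and together they form $\widehat B$.

**Step 1: pseudo-individuals.** Almost surely $Y_1$ has rank $m=n\wedge|J_1|$. Let $Y_1^\top Y_1=O\Lambda O^\top$, where $\Lambda$ holds the $m$ positive eigenvalues, and set

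$$X^\circ=\Lambda^{-1/2}O^\top Y_1^\top X,\qquad Y^\circ=\Lambda^{-1/2}O^\top Y_1^\top Y_2 .$$

**Proposition 2.1.** *Let $X$ and $B^*$ be arbitrary.*

1. *If $\Omega_{12}=0$, then given $(X,Y_1)$, the $m$ rows of $Y^\circ-X^\circ B_2$ are independent $N(0,\Omega_{22})$ vectors.*
2. *If $Q\ge n$, then $X^\top X=X^\top Y(Y^\top Y)^+Y^\top X$ almost surely.*

So under independence each task in $J_1$ supplies one exact observation from the linear model, up to a total of $n$. Fitting all of $B_2$ to so few observations would be wasteful. We first use the marginal associations, which reflect all $n$ individuals, to find the few combinations of tasks that carry signal.

**Step 2: compression of the tasks.** Let $\widehat S=X^\top Y_2/n$. For $\mu>0$ and an integer $t\ge1$, solve

$$\widehat\Pi\in\arg\min\Big\{\operatorname{tr}\Pi:\ 0\preceq\Pi\preceq I,\quad \widehat S_T(I-\Pi)\widehat S_T^\top\preceq\mu^2I\ \text{ for all }|T|=t\Big\}.\tag{1}$$

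Let the $k$ columns of $\widehat V$ be orthonormal eigenvectors for the eigenvalues of $\widehat\Pi$ that are at least $1/2$.

**Step 3: regression.** Set $\widehat B_2=\widehat\Theta_\lambda\widehat V^\top$, where

$$\widehat\Theta_\lambda\in\arg\min_{\Theta\in\mathbb R^{p\times k}}\Big\{\frac1{2m}\|Y^\circ\widehat V-X^\circ\Theta\|_F^2+\lambda\|\Theta\|_{2,1}\Big\}.\tag{2}$$

If $k=0$, set $\widehat B_2=0$.

## 3 Theoretical guarantees

Throughout, $1\le r\le s\le p$ and $L=\log(ep/s)$. Proofs are collected in the appendix.

### 3.1 Guarantees for the panel-free estimator

**Assumption 3.1 (Structure).** The matrix $B^*$ has at most $s$ nonzero rows and rank at most $r$.

**Assumption 3.2 (Design).** The matrix $X$ is fixed. For some $\kappa\ge1$, we have $\|X_T\|\le\kappa\sqrt n$ for all $|T|=s$, and $\|Xv\|\ge\sqrt n\|v\|/\kappa$ on the cone

$$\mathcal C=\{v\in\mathbb R^p:\|v\|_1\le10\sqrt s\,\|v\|\}.$$

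**Assumption 3.3 (Noise).** We have $\Omega\preceq\sigma^2I$ and $\|\Omega_{11}^{-1/2}\Omega_{12}\Omega_{22}^{-1/2}\|\le\rho$, where $\rho\in[0,1]$.

Nothing is assumed about the size of $B^*$, or about correlation within either group of tasks. The value $\rho=1$ is valid for every $\Omega$. Define

$$\delta_k^2=\sigma^2\left(\frac{kQ}{n}+\frac{s(k+L)}{Q}+\rho^2\frac{kn}{Q}\right).$$

**Theorem 3.1.** *Under Assumptions 3.1–3.3, there are constants $C_0,C_1,C_2$, depending only on $\kappa$, with the following property. Suppose $n\wedge Q\ge C_0sL$. Take $t=s$, $\mu=3\kappa\sigma\sqrt{Q/n}$ and $\lambda=C_1\delta_k/\sqrt s$. Then, with probability at least $1-e^{-5sL}$,*

$$\|\widehat B-B^*\|_F^2\le C_2\,\sigma^2\left(\frac{rQ}{n}+\frac{s(r+L)}{Q}+\rho^2\frac{rn}{Q}\right).$$

*With $t=1$, the same bound holds with $sQ/n$ in place of $rQ/n$.*

The estimator does not need to know $r$. For $\rho=0$, the two models of [9] give the following.

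| Model | Squared error | Requirement | Individual-level rate when |
|---|---|---|---|
| Shared support ($r=s$, $t=1$) | $\sigma^2s\left(\frac Qn+\frac{s+L}{Q}\right)$ | $n\wedge Q\gtrsim sL$ | $Q\gtrsim\sqrt{n(s+L)}$ |
| Low rank ($t=s=p$) | $\sigma^2r\left(\frac Qn+\frac pQ\right)$ | $n\wedge Q\gtrsim p$ | $Q\gtrsim\sqrt{np}$ |

In the first model, (1) has $p$ linear constraints from the data. In the second it has one matrix inequality from the data. Both programs have polynomial size.

Each bound is the individual-level rate with $n$ replaced by $\min(n,Q^2/d)$, where $d=s+L$ or $d=p$. Unlike the bounds of [9, 10], it tends to zero with $\sigma$ when the signal is held fixed.

### 3.2 Minimax rates

Now let the rows of $X$ be independent $N(0,\Sigma)$ vectors, where $\Sigma$ is unknown with eigenvalues in $[1/4,4]$. Besides $X^\top Y$ and $Y^\top Y$, the analyst may use the sample covariance $\widetilde\Sigma$ of an independent panel of $\tilde n$ draws from $N(0,\Sigma)$. Thus $\tilde n=0$ means no panel, and $\tilde n=\infty$ means that $\Sigma$ is known.

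**Definition 3.1.** The *minimax error* over a class of models is the infimum of all $u$ for which some estimator has $\mathbb P(\|\widehat B-B^*\|_F^2>u)\le0.1$ throughout the class. Consider all $\Sigma$ as above, all $0\prec\Omega\preceq\sigma^2I$, and all $B^*$ that satisfy Assumption 3.1 and $\|B^*\|\le\theta$. Write $\mathcal R_{\rm all}(\tilde n,\theta)$ for the minimax error over this class, and $\mathcal R_{\rm ind}(\tilde n,\theta)$ when $\Omega$ must also be diagonal.

All constants in this subsection are universal.

**Theorem 3.2.** *Let $s\ge2$ and $C_0sL\le Q\le n$. For all $0\le\tilde n\le\infty$ and $\sigma\le\theta\le\infty$,*

$$\mathcal R_{\rm ind}(\tilde n,\theta)\asymp\sigma^2\left(\frac{rQ}{n}+\frac{s(r+L)}{Q+(n\wedge\tilde n)\,\sigma^2/\theta^2}\right).$$

*With individual-level data, the minimax error over the same class is of order $\sigma^2rQ/n$.*

At $\tilde n=0$, this shows that Theorem 3.1 is optimal for $\rho=0$. Without a panel, the individual-level rate is attainable if and only if $Q^2\gtrsim ns(r+L)/r$.

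The denominator also gives an exchange rate: one task is worth $\theta^2/\sigma^2$ panel members. Suppose the class contains a matrix whose columns all have norm of order $\sigma$. Then $\theta^2\gtrsim\sigma^2Q/r$, so even a perfectly matched panel of size $Q^2/r$ leaves the minimax rate unchanged.

The next result shows that the requirement $Q\gtrsim sL$ cannot be removed from Theorem 3.1.

**Theorem 3.3.** *For $s\ge2$, $1\le Q\le n$ and $\tilde n<\infty$,*

$$\mathcal R_{\rm ind}(\tilde n,\infty)\ge c\,\sigma^2\big(e^{csL/Q}-1\big).$$

Finally, the third term in Theorem 3.1 is sharp when the noise covariance is unrestricted.

**Theorem 3.4.** *Let $r\ge2$, $C_0sL\le Q\le n$ and $\theta\ge\sigma\sqrt{n/Q}$. Then*

$$\mathcal R_{\rm all}(0,\theta)\asymp\frac{\sigma^2rn}{Q}.$$

In this range, the error per task can be made $o(\sigma^2)$ with no panel and no independence assumption if and only if $Q/\sqrt{rn}\to\infty$.

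## 4 Tuning parameter selection

The tuning parameters in Theorem 3.1 involve $\sigma$ and $\rho$. We read $\sigma$ from the spectrum of $Y_2^\top Y_2$ and adapt to $\rho$ by Lepski's method. Knight and Duan [9] use that method to control the gradient of their loss. Here we apply it to the estimates themselves.

Suppose $\Omega\succeq\sigma^2I/\omega$ for a known $\omega\ge1$. Let $q=n\wedge|J_2|$, let $\mathsf s_j$ denote the $j$th largest singular value, and set

$$\bar\sigma=10\sqrt{\frac{\omega}{n\vee|J_2|}}\ \mathsf s_{\lceil q/2\rceil}(Y_2).$$

Run Step 2 with $\bar\sigma$ in place of $\sigma$. Let $\lambda(\rho)$ be the penalty of Theorem 3.1, also computed with $\bar\sigma$. Form the grid $\lambda(0),2\lambda(0),4\lambda(0),\dots$, stopping at the first value that is at least $\lambda(1)$. Choose the smallest grid point $\hat\lambda$ such that

$$\|\widehat\Theta_{\hat\lambda}-\widehat\Theta_\lambda\|_F\le2\bar C\sqrt s\,\lambda\quad\text{for every grid point }\lambda\ge\hat\lambda.\tag{3}$$

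Here $\bar C$ is the constant in (8) below, which depends only on $\kappa$.

**Theorem 4.1.** *If $\Omega\succeq\sigma^2I/\omega$, then Theorem 3.1 holds for this estimator, with $C_2$ replaced by $C\omega$ for a constant $C$ depending only on $\kappa$.*

The procedure needs $s$, $\kappa$ and $\omega$. It adapts to $r$, $\sigma$ and $\rho$.

## 5 Discussion, Limitations, and Broader Impacts

A cohort that publishes marginal associations for many outcomes can make joint modelling possible by also publishing $Y^\top Y$. The resulting estimates use no external sample, so they cannot be biased by a mismatched panel. Theorems 3.2–3.4 give the number of outcomes that this requires.

The results have several limitations. We assume Gaussian noise, a common cohort without missing outcomes, and unrounded summary statistics. Our observation model includes $Y^\top Y$, so it differs from that of [9], and we do not address their conjecture about the optimality of their own estimators. When $r\ll s\ll p$, the optimal choice $t=s$ makes (1) exponentially large. We prove optimality for independent noise and for unrestricted noise, but not for intermediate $\rho$. The lower bound in Theorem 3.4 uses ill-conditioned noise covariances. Our study is theoretical, and the constants are not optimized.

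The construction also bears on privacy. Each pseudo-individual is an exact linear combination of real records, and $Q\ge n$ outcomes disclose $X^\top X$ entirely. This adds to known concerns about releasing associations for many traits [8].

## A Proofs

### A.1 Preliminaries

Constants hidden in $\lesssim$ depend at most on $\kappa$, and $C_0$ is taken sufficiently large. Unless stated otherwise, $T$ ranges over the at most $e^{sL}$ subsets of $[p]$ of size $s$. Auxiliary symbols are local to each proof.

Call an event *likely* if its probability is at least $1-e^{-10sL}$. When $n\wedge Q\ge C_0sL$, a bound that fails with probability at most $2e^{-c(n\wedge Q)}$ for each $T$ is likely to hold for all $T$. Each upper bound below uses fewer than 100 likely events, and $100e^{-10sL}\le e^{-5sL}$.

A *standard Gaussian matrix* has independent $N(0,1)$ entries. The next lemma follows from [5, Theorem II.13] and Gaussian concentration.

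**Lemma A.1.** *Let $G$ be standard Gaussian, and let $A,B$ be fixed with ranks at most $a,b$. Each of the bounds*

$$\|AGB\|\le\|A\|\|B\|(\sqrt a+\sqrt b+u),\qquad\|AGB\|_F\le\|A\|\|B\|(\sqrt{ab}+u)$$

*holds with probability at least $1-e^{-u^2/2}$. If $G$ is $a\times b$ with $a\ge b$, so does $\mathsf s_{\min}(G)\ge\sqrt a-\sqrt b-u$.*

Put $\|\Delta\|_{(s)}=\|\Delta\|_F+\|\Delta\|_{2,1}/\sqrt s$. Sort the rows of $\Delta$ by decreasing norm and cut them into blocks $T_1,T_2,\dots$ of size $s$, the last possibly smaller. Then $\|\Delta_{T_{i+1}}\|_F\le\|\Delta_{T_i}\|_{2,1}/\sqrt s$. Hence

$$\sum_i\|\Delta_{T_i}\|_F\le\|\Delta\|_{(s)},\qquad|\langle M,\Delta\rangle|\le\|\Delta\|_{(s)}\max_T\|M_T\|_F.\tag{4}$$

**Lemma A.2.** *Let $W$ be a fixed design with $\max_T\|W_T\|\le\kappa$, and let $G$ be standard Gaussian with $\ell$ rows. It is likely that*

$$\big|\|GWv\|-\sqrt\ell\,\|Wv\|\big|\le C\kappa\sqrt{sL}\,\|v\|\quad\text{for all }v\in\mathcal C.$$

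*Proof.* The matrix deviation inequality [11] states that for a bounded set $\mathcal U$, with probability at least $1-2e^{-u^2}$,

$$\sup_{x\in\mathcal U}\big|\|Gx\|-\sqrt\ell\|x\|\big|\le C\Big(\mathbb E\sup_{x\in\mathcal U}|\langle g,x\rangle|+u\sup_{x\in\mathcal U}\|x\|\Big),$$

where $g$ is a standard Gaussian vector. Take $\mathcal U=\{Wv:v\in\mathcal C,\|v\|=1\}$. By (4), its radius is at most $11\kappa$, and the expectation is at most $11\,\mathbb E\max_T\|W_T^\top g\|\le C\kappa\sqrt{sL}$. Set $u^2=11sL$. ∎

**Lemma A.3.** *Let $f(\Theta)=\frac12\|W\Theta\|_F^2-\langle M,\Theta\rangle$, where $\|v\|\le K\|Wv\|$ on $\mathcal C$ and $K\ge1$. Suppose $\Theta_0$ has at most $s$ nonzero rows and*

$$-\langle\nabla f(\Theta_0),\Delta\rangle\le\delta\big(\|W\Delta\|_F+\|\Delta\|_{(s)}\big)\quad\text{for all }\Delta.$$

*If $\lambda\sqrt s\ge2\delta>0$, then $f+\lambda\|\cdot\|_{2,1}$ has a minimizer, and every minimizer satisfies $\|\widehat\Theta-\Theta_0\|_F\le14K^2\lambda\sqrt s$.*

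*Proof.* Suppose the objective at $\Theta_0+\Delta$ is no larger than at $\Theta_0$. Write $a=\|W\Delta\|_F$, $b=\|\Delta\|_F$, $d=\|\Delta\|_{2,1}/\sqrt s$ and $\ell=\lambda\sqrt s$.

Every vector, in $\mathcal C$ or not, satisfies $\|v\|\le K\|Wv\|+\|v\|_1/(10\sqrt s)$. Apply this to each column of $\Delta$. Minkowski's inequality then gives $b\le Ka+d/10$.

Since $\Theta_0$ has at most $s$ nonzero rows, the penalty decreases by at most $\ell(2b-d)$. So $a^2/2\le\frac\ell2(a+b+d)+\ell(2b-d)$, and therefore

$$a^2+\ell d\le\ell a+5\ell b\le6K\ell a+\ell d/2 .$$

Thus $a\le6K\ell$, $d\le72K^2\ell$ and $b\le14K^2\ell$. In particular the sublevel set is compact, so a minimizer exists. ∎

**Lemma A.4 (Fano's inequality).** *Let $M\ge2$, and suppose $\mathrm{KL}(P_j\|P_0)\le0.1\log M$ for $j=1,\dots,M$ and some law $P_0$. If $j$ is uniform, no rule recovers it from a draw of $P_j$ with probability above $0.7$.*

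*Proof.* Let $\pi$ be the probability of success. If the draw came from $P_0$, it would be $1/M$. Apply the variational formula for KL to $\log M$ times the indicator of success. This gives $\pi\log M\le0.1\log M+\log(2-1/M)$. Finally, $\log(2-1/M)\le0.6\log M$. ∎

Consequently, if $M$ such models have coefficient matrices at mutual distance at least $d$, the minimax error is at least $d^2/4$.

**Lemma A.5 (Packings).**

1. *For $a\ge b\ge1$, there are at least $e^{ab/16}$ matrices in $\{\pm1\}^{a\times b}$ with operator norm at most $C\sqrt a$ and mutual squared Frobenius distance at least $ab$.*
2. *For $1\le a\le d$, there are at least $e^{ca\log(ed/a)}$ vectors in $\{0,\pm1\}^d$ with exactly $a$ nonzero entries and mutual squared distance at least $a/2$.*

*Proof.* A random sign matrix has expected norm $O(\sqrt a)$, so at least half of all sign matrices obey the norm bound. By Hoeffding's inequality, a Hamming ball of radius $ab/4$ holds at most a fraction $e^{-ab/8}$ of all sign matrices. Greedy selection gives at least $\frac12e^{ab/8}$ points, and a pair $\pm M$ gives two. The larger count is at least $e^{ab/16}$. Part 2 is [16, Lemma 4.10] if $d\ge4a$, and otherwise follows from part 1 with $b=1$. ∎

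### A.2 Proof of Proposition 2.1

The matrix $U=Y_1O\Lambda^{-1/2}$ has orthonormal columns, and $(X^\circ,Y^\circ)=(U^\top X,U^\top Y_2)$. Hence $Y^\circ-X^\circ B_2=U^\top E_2$. If $\Omega_{12}=0$, then $E_2$ is independent of $(X,Y_1)$, which proves the first claim. If $Q\ge n$, then $Y$ has rank $n$ almost surely, so $Y(Y^\top Y)^+Y^\top=I_n$. ∎

### A.3 Proofs of Results in Section 3

#### A.3.1 Proof of Theorem 3.1

Fix a set $T^*$ of size $s$ that contains the nonzero rows of $B^*$. Let $P_*$ and $P$ be the orthogonal projections onto the column spaces of $X_{T^*}$ and $Y_1$. Note that $\|X^\circ v\|=\|PXv\|$.

Write $E_2=F\Omega_{22}^{1/2}$, with $F$ standard Gaussian. Since $B_1$ has rank at most $r$, there is a fixed orthogonal matrix $O'$ such that

$$Y_1\Omega_{11}^{-1/2}O'=H+Z .$$

Here $Z$ is standard Gaussian, and $H=P_*H$ is fixed and vanishes outside its first $r$ columns. Let $Z_0$ consist of the columns of $Z$ after the first $r$. These lie in the range of $P$.

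**Lemma A.6.** *It is likely that for every $\mu\ge\mu_0:=3\kappa\sigma\sqrt{Q/n}$, Step 2 gives $k\le2r$ and*

$$\|B_2(I-\widehat V\widehat V^\top)\|_F\le\begin{cases}3\kappa^2\mu\sqrt r,&t=s,\\3\kappa^2\mu\sqrt s,&t=1.\end{cases}$$

*Proof.* By Lemma A.1, it is likely that

$$\max_T\|X_T^\top F\|\le3\kappa\sqrt{nQ},\qquad\text{and so}\qquad\max_T\|X_T^\top E_2\|/n\le\mu_0.\tag{5}$$

The projection onto the row space of $B_2$ is then feasible in (1). Thus $k\le2\operatorname{tr}\widehat\Pi\le2r$.

Put $\Pi_\perp=I-\widehat V\widehat V^\top$. Since $\Pi_\perp\preceq2(I-\widehat\Pi)$, we have $\|\widehat S_T\Pi_\perp\|\le\sqrt2\mu$ whenever $|T|=t$. Moreover,

$$\tfrac1nX_{T^*}^\top X_{T^*}(B_2)_{T^*}\Pi_\perp=\widehat S_{T^*}\Pi_\perp-\tfrac1nX_{T^*}^\top E_2\Pi_\perp,$$

and $X_{T^*}^\top X_{T^*}/n\succeq\kappa^{-2}I$. If $t=s$, the right side has operator norm at most $3\mu$, and $B_2\Pi_\perp$ has rank at most $r$. If $t=1$, each of its $s$ rows has norm at most $3\mu$. ∎

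**Lemma A.7.** *It is likely that $\|v\|\le10\kappa\|PXv\|/\sqrt m$ for all $v\in\mathcal C$.*

*Proof.* Let $Z'$ consist of $\ell=n\wedge(|J_1|-r)\ge m/2$ columns of $Z_0$. It is likely that $\|Z'\|\le3\sqrt n$. Since $Z'^\top=Z'^\top P$, Lemma A.2 with $W=X/\sqrt n$ gives

$$\|PXv\|\ge\frac{\|Z'^\top Xv\|}{3\sqrt n}\ge\frac13\Big(\frac{\sqrt\ell}{\kappa}-C\kappa\sqrt{sL}\Big)\|v\|\ge\frac{\sqrt m}{10\kappa}\|v\|.\qquad∎$$

The next lemma is the main step. The projection $P$ depends on a signal of arbitrary size, and $\widehat V$ depends on the noise. We absorb into the target the part of the noise that lies in the range of $P_*$. What remains is exactly orthogonal to $H$.

**Lemma A.8.** *Let $\widehat V$ be any function of $Y_2$ with $k\le2r$ orthonormal columns, and put $N=(I-P_*)E_2\widehat V$. On an intersection of at most 20 likely events, every $\Delta\in\mathbb R^{p\times k}$ satisfies*

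$$\frac1m|\langle PX\Delta,N\rangle|\lesssim\delta_k\Big(\frac{\|PX\Delta\|_F}{\sqrt m}+\|\Delta\|_{(s)}\Big).$$

*Proof.* If $Q>n/100$, then $m\ge n/300$, and it is likely that $\|N\|_F\le\sigma\sqrt k\|F\|\lesssim\sigma\sqrt{kQ}$. The Cauchy–Schwarz inequality gives the claim.

Now let $Q\le n/100$, so that $m=|J_1|\asymp Q$. By Lemma A.1, we may assume (5) together with

$$\begin{gathered}\|Z\|,\|F\|\le2\sqrt n,\qquad\mathsf s_{\min}((I-P_*)Z),\ \mathsf s_{\min}((I-P_*)F)\ge\sqrt n/2,\\\|Z^\top Z-nI\|\lesssim\sqrt{nQ},\qquad\|P_*Z\|\le3\sqrt Q,\qquad\max_T\|X_T^\top(I-P_*)F\|\lesssim\sqrt{nQ}.\end{gathered}$$

In particular $\|N\|\le2\sigma\sqrt n$ and $\|N\|_F\le2\sigma\sqrt{nk}$. Let $U_N$ be an orthonormal basis for the columns of $N$. It is a function of $F$ and lies in the range of $(I-P_*)F$. The bounds above therefore give $\max_T\|X_T^\top U_N\|\lesssim\sqrt Q$.

By Assumption 3.3, we can write $Z=FR+GD$. Here $R$ is fixed with $\|R\|\le\rho$, $D=(I-R^\top R)^{1/2}$, and $G$ is standard Gaussian and independent of $F$. Put $M=DG^\top N$. For a matrix with $m$ rows, let the subscript $1$ denote its first $r$ rows and the subscript $0$ the remaining rows. Applying Lemma A.1 conditionally on $F$, we may assume

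$$\|U_N^\top G\|\le3\sqrt Q,\quad\|M\|\lesssim\sigma\sqrt{nQ},\quad\|M\|_F\lesssim\sigma\sqrt{nQk},\quad\|M_1\|_F\lesssim\sigma\sqrt{ns(k+L)}.$$

*Expanding the projection.* Write $PX\Delta=(H+Z)A$ and $a=\|PX\Delta\|_F$. Multiplying by $I-P_*$ removes $H$ and gives $\|A\|_F\le2a/\sqrt n$. It follows that $\|HA\|_F\le5a$.

The columns of $Z_0$ lie in the range of $P$, so

$$Z_0^\top X\Delta=Z_0^\top(H+Z)A=nA_0+Z_0^\top P_*HA+[(Z^\top Z-nI)A]_0 .$$

Therefore

$$\|A_0-Z_0^\top X\Delta/n\|_F\lesssim a\sqrt Q/n.\tag{6}$$

Since $H^\top N=0$ and $Z^\top N=R^\top F^\top N+M$,

$$\langle PX\Delta,N\rangle=\langle A,R^\top F^\top N\rangle+\langle A_1,M_1\rangle+\Big\langle A_0-\frac{Z_0^\top X\Delta}n,M_0\Big\rangle+\frac1n\langle\Delta,X^\top Z_0M_0\rangle.\tag{7}$$

Up to constants, the first three terms are at most $a\rho\sigma\sqrt{nk}$, $a\sigma\sqrt{s(k+L)}$ and, by (6), $a\sigma Q\sqrt{k/n}$. Each of these is at most $a\sqrt Q\,\delta_k$.

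*The last term.* By (4), it suffices to show that $\max_T\|X_T^\top Z_0M_0\|_F/n\lesssim Q\delta_k$. Let $\bar M$ be $M$ with its first $r$ rows set to zero. Then

$$Z_0M_0=Z\bar M=FR\bar M+U_NU_N^\top GD\bar M+(I-U_NU_N^\top)GD\bar M .$$

The bounds already obtained give

$$\tfrac1n\|X_T^\top FR\bar M\|_F\lesssim\rho\sigma Q\sqrt k,\qquad\tfrac1n\|X_T^\top U_NU_N^\top GD\bar M\|_F\lesssim\sigma Q\sqrt{kQ/n}.$$

For the third piece, condition on $F$ and $U_N^\top G$. This fixes $\bar M$, which has $k$ columns. Given $F$, the matrix $(I-U_NU_N^\top)G$ is independent of $U_N^\top G$. Lemma A.1 with $u^2=22sL$ and a union bound make it likely that

$$\max_T\tfrac1n\|X_T^\top(I-U_NU_N^\top)GD\bar M\|_F\lesssim\sigma\sqrt{Qs(k+L)}.$$

Since $Q\le n$, each of the three right sides is at most $Q\delta_k$. Dividing (7) by $m\asymp Q$ finishes the proof. ∎

*Proof of Theorem 3.1.* Define $\Theta_0$ by adding $(X_{T^*}^\top X_{T^*})^{-1}X_{T^*}^\top E_2\widehat V$ to the rows $T^*$ of $B_2\widehat V$. Then $\Theta_0$ is supported on $T^*$ and $Y_2\widehat V=X\Theta_0+N$. By (5), $\|\Theta_0-B_2\widehat V\|_F\le\kappa^2\mu_0\sqrt k$.

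Up to an additive constant, the loss in (2) has the form required in Lemma A.3, with $W=X^\circ/\sqrt m$ and

$$-\langle\nabla f(\Theta_0),\Delta\rangle=\langle PX\Delta,N\rangle/m .$$

Lemmas A.6–A.8 verify its hypotheses. (To apply Lemma A.8, replace $\widehat V$ by the empty matrix on the event $k>2r$.) So for suitable $C_1$, and with $\bar C=1400\kappa^2$,

$$\|\widehat\Theta_\lambda-\Theta_0\|_F\le\bar C\sqrt s\,\lambda\qquad\text{simultaneously for all }\lambda\ge C_1\delta_k/\sqrt s.\tag{8}$$

Finally,

$$\|\widehat B_2-B_2\|_F\le\|\widehat\Theta_\lambda-\Theta_0\|_F+\kappa^2\mu_0\sqrt k+\|B_2(I-\widehat V\widehat V^\top)\|_F.\tag{9}$$

Insert (8), Lemma A.6 and $k\le2r$. The same argument applies to $\widehat B_1$. ∎

#### A.3.2 Proof of Theorem 3.2

Put $Q_*=Q+(n\wedge\tilde n)\sigma^2/\theta^2$.

**Upper bound.** By Lemma A.2 with $W=\Sigma^{1/2}$, it is likely that $X$ satisfies Assumption 3.2 with $\kappa=4$. If $Q_*\le2Q$, apply Theorem 3.1 with $\rho=0$.

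Otherwise $\tilde n\ge Q$, and it is also likely that $\|v\|\le4\|\widetilde\Sigma^{1/2}v\|$ on $\mathcal C$. Keep Step 2, and replace the loss in Step 3 by the proxy loss of [9],

$$f(\Theta)=\tfrac12\|\widetilde\Sigma^{1/2}\Theta\|_F^2-\langle\widehat S\widehat V,\Theta\rangle .$$

With $\widehat\Sigma=X^\top X/n$ and $\Theta_0=B_2\widehat V$,

$$-\nabla f(\Theta_0)=(\widehat\Sigma-\widetilde\Sigma)B_2\widehat V+X^\top E_2\widehat V/n .$$

By (5), any $s$ rows of the second term have Frobenius norm at most $\mu_0\sqrt k$.

For the first term, write $B_2=OK$ with $O^\top\Sigma O=I_r$ and $\|K\|\le2\theta$. Then $Z=XO$ is standard Gaussian, and $X=Z(\Sigma O)^\top+X'$. The matrix $X'$ is independent of $Z$ and has independent Gaussian rows with covariance at most $4I$. Hence

$$(\widehat\Sigma-\Sigma)O=\Sigma O(Z^\top Z/n-I)+X'^\top Z/n .$$

We have $\|\Sigma O\|\le2$ and $\mathbb E\|Z^\top Z/n-I\|_F^2=r(r+1)/n$. Apply Markov's inequality to the first summand and Lemma A.1, given $Z$, to the second. With probability at least $0.99$,

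$$\max_T\|[(\widehat\Sigma-\Sigma)O]_T\|_F\lesssim\sqrt{s(r+L)/n}.$$

The same bound holds for $\widetilde\Sigma$, with $\tilde n$ in place of $n$. By (4), Lemma A.3 applies with

$$\delta\asymp\sigma\sqrt{rQ/n}+\theta\sqrt{s(r+L)/(n\wedge\tilde n)} .$$

Taking $\lambda=2\delta/\sqrt s$ and using Lemma A.6 proves the upper bound. With individual-level data, take $\widetilde\Sigma=\widehat\Sigma$, which removes the second term of $\delta$.

**Lower bound.** By monotonicity in $\theta$, we may assume $\theta<\infty$. All models below have $\Omega=\sigma^2I$.

For the term $\sigma^2rQ/n$, take $\Sigma=I$. Fill the first $r$ rows of $B^*$ with the transposed $Q\times r$ matrices of Lemma A.5(1), scaled by $c\sigma/\sqrt n$. Their norms are at most $\sigma$ for small $c$. Even for individual-level data, the divergence from the model $B^*=0$ is $n\|B^*\|_F^2/(2\sigma^2)=c^2rQ/2$. Lemma A.4 gives the claim.

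For the second term, we regress the features on the outcomes. For one individual, write $x\mid y\sim N(\Gamma^\top y,\Psi)$ and $\operatorname{Cov}(y)=\Sigma_y$. Let $U$ be the Gram–Schmidt basis of $Y$. The summary statistics are functions of $(Y,U^\top X)$. Given $Y$, the $Q$ rows of $U^\top X-U^\top Y\Gamma$ are independent $N(0,\Psi)$ vectors. So for two models with the same $\Sigma_y$, the divergence between the observed data is at most

$$\frac n2\big\|\Sigma_y^{1/2}(\Gamma-\Gamma_0)\Psi_0^{-1/2}\big\|_F^2+Q\,\mathrm{KL}(\Psi\|\Psi_0)+\tilde n\,\mathrm{KL}(\Sigma\|\Sigma_0).\tag{10}$$

Here a covariance matrix stands for its centered Gaussian law, and the last term is zero if $\Sigma=\Sigma_0$.

Fix $1\le h\le r\wedge(s/2)$, and let $\vartheta=\theta/2$ and $v=\sigma^2/(\vartheta^2+\sigma^2)$. Let $D\in\mathbb R^{(p-h)\times h}$ have at most $s-h$ nonzero rows and satisfy $\|D\|\le\sigma/4$. Put $A=D/\vartheta$. Then $\|A\|\le1/2$ and $1/(v\vartheta^2)\le5/\sigma^2$.

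We give two families indexed by $D$. In each, only the first $h$ columns of $B^*$ are nonzero, the lower block of those columns is $D$, and the reference model is $D=0$.

*First family.* Let $u\in\mathbb R^h$ and $x_2\in\mathbb R^{p-h}$ be independent standard Gaussian vectors. Put $x_1=u-A^\top x_2$ and $x=(x_1,x_2)$. The eigenvalues of $\Sigma$ lie in $[1/4,9/4]$. Let the first $h$ outcomes have regression function $\vartheta x_1+D^\top x_2=\vartheta u$.

Neither $\Sigma_y$ nor $\Gamma$ depends on $D$. The conditional covariance of $x_1$ is $vI$ given $(x_2,y)$, and it is $I$ given $x_2$. In both cases $D$ shifts the conditional mean by $-A^\top x_2$. So (10) equals

$$\tfrac12\|A\|_F^2\,(Q/v+\tilde n).$$

*Second family.* Take $\Sigma=I$, and let the first $h$ columns of $B^*$ be $\vartheta O$, where

$$O=\begin{pmatrix}(I-A^\top A)^{1/2}\\A\end{pmatrix}.$$

Since $O^\top O=I$, neither $\Sigma_y$ nor the determinant of $\Psi=I-(1-v)OO^\top$ depends on $D$. Also $\Psi_0=\operatorname{diag}(vI_h,I)$. So (10) equals

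$$\frac{n(1-v)}2\Big(\|A\|_F^2+\frac{\|I-(I-A^\top A)^{1/2}\|_F^2}{v}\Big)+\frac{Q(1-v)^2}{2v}\|A\|_F^2\le\|A\|_F^2\,(Q/v+n).$$

The inequality uses $\|I-(I-A^\top A)^{1/2}\|_F\le\|A\|\|A\|_F$ and $\|A\|^2\le v$.

Both families satisfy Assumption 3.1 and $\|B^*\|\le\theta$. Use the first if $\tilde n\le n$ and the second otherwise. The divergence is then at most $CQ_*\|D\|_F^2/\sigma^2$.

Now apply Lemma A.4 twice.

- With $h=1$, use Lemma A.5(2) with $a=s-1$ and $d=p-1$, scaled so that $\|D\|^2=c\sigma^2sL/Q_*$. This gives a lower bound of order $\sigma^2sL/Q_*$.
- With $h=r\wedge\lfloor s/2\rfloor\ge r/3$, use the $(s-h)\times h$ matrices of Lemma A.5(1), scaled by $c\sigma/\sqrt{Q_*}$ and padded with zero rows. This gives order $\sigma^2sr/Q_*$.

In both cases $\|D\|\le\sigma/4$ for small $c$, because $Q_*\ge sL$. ∎

#### A.3.3 Proof of Theorem 3.3

Use the first family above with $h=1$. Let $D$ range over the packing in Lemma A.5(2), scaled to a common norm $b$. Since $\theta=\infty$, any $b$ is allowed once $\vartheta\ge2b$.

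As the reference law for $(Y,U^\top X)$ and the panel, take the law at $D=0$ with one change: given $Y$, the entries of the first column of $U^\top X$ have variance $v+\|A\|^2$ instead of $v$. The divergence of each model from this law is

$$\frac Q2\log\Big(1+\frac{\|A\|^2}v\Big)+\frac{\tilde n}2\|A\|^2\longrightarrow\frac Q2\log\Big(1+\frac{b^2}{\sigma^2}\Big)\qquad(\vartheta\to\infty).$$

Choose $b^2=\sigma^2(e^{csL/Q}-1)$ with $c$ small, take $\vartheta$ large, and apply Lemma A.4. ∎

#### A.3.4 Proof of Theorem 3.4

The upper bound is Theorem 3.1 with $\rho=1$, applied conditionally on $X$; its third term dominates when $sL\le Q\le n$. If $Q\ge c_0n$ for a small constant $c_0$, the lower bound follows from Theorem 3.2. So assume $Q<c_0n$.

We choose weak random associations between features and outcomes that imitate the sampling noise of the pseudo-individuals. The two contributions will have covariances whose sum is the same under every hypothesis.

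**The prior.** Put $h=\lfloor r/2\rfloor$, $\eta=3\sqrt{2Q/n}$ and $\tau=\sigma/(6\eta)$. We may assume $\eta\le1/5$. By Lemma A.5(1), there is a set of at least $e^{h^2/16}$ matrices $\alpha\in\mathbb R^{h\times h}$ with $\|\alpha\|\le\tau/2$ and mutual Frobenius distance at least $c_1\tau\sqrt h$. Draw $\alpha$ uniformly from this set, and define

$$\Psi_\alpha=\begin{pmatrix}I&\alpha\\\alpha^\top&\alpha^\top\alpha+\frac{\sigma^2}{16}I\end{pmatrix},\qquad\Phi_\alpha=\begin{pmatrix}I&-\alpha\\-\alpha^\top&\tau^2I-\alpha^\top\alpha\end{pmatrix}.$$

Both are positive definite, and their sum does not depend on $\alpha$.

Let $D=\operatorname{diag}(d_1,\dots,d_Q)$, where $d_i=(n-Q)/\{(n-i)(n-i+1)\}$. Then $1/(2n)\le d_i\le2/n$, and a telescoping sum gives

$$(n-i+1)d_i+\sum_{j>i}d_j=1.\tag{11}$$

Draw an independent standard Gaussian $G\in\mathbb R^{Q\times2h}$. Set $\Gamma=[\Gamma_x,\Gamma_w]=D^{1/2}G\Phi_\alpha^{1/2}$, with $h$ columns in each block. The event $\mathcal E=\{\|G\|\le3\sqrt Q\}$ has probability at least $0.99$. On it, $\|\Gamma_x\|\le\eta$ and $\|\Gamma_w\|\le\eta\tau$.

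Let $\mathcal G$ be the group of upper triangular $Q\times Q$ matrices with positive diagonal and leading $h\times h$ block $I_h$. Independently draw $H\in\mathcal G$ from a compactly supported law $\pi$, specified below. Choose $\epsilon>0$ so that $\epsilon\|H\|\le\sigma/2$ on the support of $\pi$.

Given $(\alpha,\Gamma,H)$, generate each individual from independent standard Gaussian vectors $z\in\mathbb R^Q$, $\xi,\xi'\in\mathbb R^h$ and $x_3\in\mathbb R^{p-2h}$. Let $z_1$ be the first $h$ coordinates of $z$, and set

$$x_2=\Gamma_x^\top z+\xi,\qquad w=\Gamma_w^\top z+\alpha^\top\xi+\tfrac\sigma4\xi',\qquad x_1=z_1-\frac w{4\tau},$$

$$x=(x_1,x_2,x_3),\qquad y=(y_1,y_2)=\operatorname{diag}(4\tau I_h,\epsilon I_{Q-h})\,H^\top z .$$

The vector $(x,y)$ is a nonsingular linear image of $(z,\xi,\xi',x_3)$. It therefore follows a Gaussian linear model with $\Omega\succ0$.

**Membership in the class.** Work on $\mathcal E$, and write $\operatorname{sd}(\cdot)=\|\operatorname{Cov}(\cdot)\|^{1/2}$.

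We have $\operatorname{sd}(w)\le\eta\tau+\tau/2+\sigma/4\le\tau$. So $x$ differs from the standard Gaussian vector $(z_1,\xi,x_3)$ by a vector with $\operatorname{sd}$ at most $1/4+\eta\le1/2$. Thus the eigenvalues of $\Sigma$ lie in $[1/4,9/4]$.

Since $x_3$ is independent of everything else, $B^*$ has at most $2h\le r$ nonzero rows. Also $\|B^*\|\le2\operatorname{sd}(y)\le10\tau\le\theta$. Next,

$$y_1=4\tau x_1+\alpha^\top x_2+\nu,\qquad\nu=(\Gamma_w-\Gamma_x\alpha)^\top z+\tfrac\sigma4\xi'.$$

Both $\operatorname{sd}(\nu)$ and $\operatorname{sd}(y_2)$ are at most $\sigma/2$. Hence $\Omega=\operatorname{Cov}((\nu,y_2)\mid x)\preceq\sigma^2I$.

The coefficient matrix in the regression of $\nu$ on $x$ has norm at most $2\operatorname{sd}(\nu)\le\sigma$. So the block of $B^*$ that links $x_2$ to $y_1$ is within $\sigma\sqrt h=6\eta\tau\sqrt h$ of $\alpha$ in Frobenius norm. For small $c_0$, this is less than $c_1\tau\sqrt h/5$.

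Suppose an estimator has Frobenius error at most $c_1\tau\sqrt h/5$ with probability $0.9$ throughout the class. Then it identifies $\alpha$ with probability at least $0.89$. We show that this is impossible. The theorem follows, since $\tau^2h\asymp\sigma^2rn/Q$.

**Reduction of the data.** Stack the $n$ individuals, writing $Z,W,X_1,X_2,X_3$ for the resulting matrices. Let $Z=UR$ be the QR decomposition. By Bartlett's decomposition, the entries of $R$ are independent, with $R_{ii}^2\sim\chi^2_{n-i+1}$ and $R_{ij}\sim N(0,1)$ for $j>i$.

Let $R_\circ$ be the leading $h\times h$ block of $R$, and write $R=\operatorname{diag}(R_\circ,I)R'$ with $R'\in\mathcal G$. Define

$$M=U^\top[X_2,W]=\Upsilon\Phi_\alpha^{1/2}+G'\Psi_\alpha^{1/2},\qquad\Upsilon=RD^{1/2}G.$$

Here $G'$ is standard Gaussian and independent of $(\alpha,R,G,H)$. We have

$$U^\top Y=RH\operatorname{diag}(4\tau I_h,\epsilon I),\qquad U^\top X_1=\binom{R_\circ}{0}-\frac{U^\top W}{4\tau},\qquad Y=UU^\top Y.$$

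So the summary statistics are a fixed function of $(R_\circ,R'H,M,U^\top X_3)$. The last component is independent noise and may be discarded.

The group $\mathcal G$ is solvable, hence amenable. It therefore satisfies Reiter's condition [2]: for every compact $\mathcal K\subset\mathcal G$ and $\varepsilon'>0$, there is a law $\pi$ under which $gH$ and $H$ are within $\varepsilon'$ in total variation for all $g\in\mathcal K$. By truncation, $\pi$ may be taken compactly supported.

Choose $\mathcal K$ with $\mathbb P(R'\in\mathcal K)\ge0.99$, and take $\varepsilon'=0.01$. Replacing $R'H$ by $H$ then changes the joint law of $\alpha$ and the data by at most $0.02$ in total variation. Since $H$ is independent of $(\alpha,R_\circ,M)$, it remains to show that $(R_\circ,M)$ identifies $\alpha$ with probability at most $0.7$.

**The divergence.** If $\Upsilon$ were standard Gaussian and independent of $R_\circ$, the rows of $M$ would be independent $N(0,\Phi_\alpha+\Psi_\alpha)$ vectors. The resulting law of $(R_\circ,M)$ does not depend on $\alpha$, and we take it as $P_0$. By data processing, it suffices to bound the mean divergence of $\Upsilon$, given $R_\circ$, from a standard Gaussian matrix.

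Reveal the rows of $\Upsilon$ from last to first. Let $g_j$ be the $j$th row of $G$, written as a column. Condition on $R_\circ$, on $R_{ii}$, and on the rows of $R$ and $G$ below row $i$. Row $i$ of $\Upsilon$ is then Gaussian, with mean and covariance

$$b_i=\sum_{i<j\le h}R_{ij}\sqrt{d_j}\,g_j,\qquad K_i=R_{ii}^2d_iI+\sum_{j>i\vee h}d_jg_jg_j^\top .$$

Use the chain rule, the convexity of KL, and the inequality $x-1-\log x\le(x-1)^2/x$. They bound the divergence by

$$\frac12\sum_{i=1}^Q\mathbb E\Big[\|b_i\|^2+\frac{\|K_i-I\|_F^2}{R_{ii}^2d_i}\Big].\tag{12}$$

Clearly $\mathbb E\|b_i\|^2\le4h^2/n$. With $n_i=n-i+1$, identity (11) gives

$$K_i-I=(R_{ii}^2-n_i)d_iI+\sum_{j>i\vee h}d_j(g_jg_j^\top-I)-\sum_{i<j\le h}d_jI .$$

The variable $R_{ii}$ is independent of $G$. Moreover $\mathbb E R_{ii}^{-2}=1/(n_i-2)$ and $\mathbb E[(R_{ii}^2-n_i)^2/R_{ii}^2]=2n_i/(n_i-2)$. Hence

$$\mathbb E\frac{\|K_i-I\|_F^2}{R_{ii}^2d_i}\lesssim\frac hn+\frac{Qh^2}{n^2}+\frac{h^3}{n^2}\lesssim\frac{h^2}n .$$

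Thus (12) is at most $Ch^2Q/n\le Cc_0h^2$. For small $c_0$, Lemma A.4 bounds the probability of identifying $\alpha$ by $0.7$. Since $0.7+0.02<0.89$, the proof is complete. ∎

### A.4 Proof of Theorem 4.1

Put $j=\lceil q/2\rceil$ and $n'=n\vee|J_2|$. For large $C_0$, we have $r<j$ and $j+r\le0.6q$. Since $XB_2$ has rank at most $r$, Weyl's inequalities give

$$\frac\sigma{\sqrt\omega}\,\mathsf s_{j+r}(F)\le\mathsf s_j(Y_2)\le\sigma\|F\|,$$

where $F=E_2\Omega_{22}^{-1/2}$. Apply Lemma A.1 to $F$, and to an $n'\times(j+r)$ submatrix of $F$ or $F^\top$. It is likely that $\|F\|\le3\sqrt{n'}$ and $\mathsf s_{j+r}(F)\ge\sqrt{n'}/10$. Therefore $\sigma\le\bar\sigma\le30\sqrt\omega\,\sigma$.

The matrix $\widehat V$ is still a function of $Y_2$, and $\mu\ge\mu_0$. So Lemmas A.6–A.8 and (8) apply. Let $\lambda_*$ be the smallest grid point that is at least $\lambda(\rho)$. Then $\lambda_*\le2\lambda(\rho)$. By (8) and the triangle inequality, $\lambda_*$ satisfies (3), so $\hat\lambda\le\lambda_*$. Consequently,

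$$\|\widehat\Theta_{\hat\lambda}-\Theta_0\|_F\le\|\widehat\Theta_{\hat\lambda}-\widehat\Theta_{\lambda_*}\|_F+\|\widehat\Theta_{\lambda_*}-\Theta_0\|_F\le3\bar C\sqrt s\,\lambda_*\lesssim\sqrt\omega\,\delta_k .$$

Substitute this into (9), use Lemma A.6, and repeat the argument for $B_1$. ∎

## References

[1] D. C. Ahfock, W. J. Astle and S. Richardson. Statistical properties of sketching algorithms. *Biometrika* 108 (2021), 283–297.

[2] J. V. Bondar and P. Milnes. Amenability: a survey for statistical applications of Hunt–Stein and related conditions on groups. *Z. Wahrsch. Verw. Gebiete* 57 (1981), 103–128.

[3] F. Bunea, Y. She and M. H. Wegkamp. Joint variable and rank selection for parsimonious estimation of high-dimensional matrices. *Ann. Statist.* 40 (2012), 2359–2388.

[4] A. Cichonska et al. metaCCA: summary statistics-based multivariate meta-analysis of genome-wide association studies using canonical correlation analysis. *Bioinformatics* 32 (2016), 1981–1989.

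[5] K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, Vol. I, 2001, 317–366.

[6] E. Diederichs, A. Juditsky, A. Nemirovski and V. Spokoiny. Sparse non Gaussian component analysis by semidefinite programming. arXiv:1106.0321.

[7] T. Frostig and R. Heller. Inferring on joint associations from marginal associations and a reference sample. arXiv:2212.01809.

[8] H. K. Im, E. R. Gamazon, D. L. Nicolae and N. J. Cox. On sharing quantitative trait GWAS results in an era of multiple-omics data and the limits of genomic privacy. *Am. J. Hum. Genet.* 90 (2012), 591–598.

[9] P. Knight and R. Duan. Multi-task learning with summary statistics. arXiv:2307.02388.

[10] S. Li, T. T. Cai and H. Li. Estimation and inference with proxy data and its genetic applications. arXiv:2201.03727.

[11] C. Liaw, A. Mehrabian, Y. Plan and R. Vershynin. A simple tool for bounding the deviation of random matrices on geometric sets. In *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. 2169, 2017, 277–299.

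[12] K. Lounici, M. Pontil, S. van de Geer and A. B. Tsybakov. Oracle inequalities and optimal inference under group sparsity. *Ann. Statist.* 39 (2011), 2164–2204.

[13] Z. Ma, Z. Ma and T. Sun. Adaptive estimation in two-way sparse reduced-rank regression. arXiv:1403.1922.

[14] A. Madansky. Instrumental variables in factor analysis. *Psychometrika* 29 (1964), 105–113.

[15] T. S. H. Mak, R. M. Porsch, S. W. Choi, X. Zhou and P. C. Sham. Polygenic scores via penalized regression on summary statistics. *Genet. Epidemiol.* 41 (2017), 469–480.

[16] P. Massart. *Concentration Inequalities and Model Selection*. Lecture Notes in Math. 1896, Springer, 2007.

[17] S. N. Negahban, P. Ravikumar, M. J. Wainwright and B. Yu. A unified framework for high-dimensional analysis of M-estimators with decomposable regularizers. *Statist. Sci.* 27 (2012), 538–557.

[18] M. Pilanci and M. J. Wainwright. Iterative Hessian sketch: fast and accurate solution approximation for constrained least-squares. *J. Mach. Learn. Res.* 17 (2016).

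[19] A. Rohde and A. B. Tsybakov. Estimation of high-dimensional low-rank matrices. *Ann. Statist.* 39 (2011), 887–930.

[20] B. Su, Q. Sun, X. Yang and B. Zhao. The exact risks of reference panel-based regularized estimators. Preprint, 2024.

[21] K. Varadarajan, S. Venkatesh, Y. Ye and J. Zhang. Approximating the radii of point sets. *SIAM J. Comput.* 36 (2007), 1764–1776.

[22] S. Zhou, J. Lafferty and L. Wasserman. Compressed and privacy-sensitive sparse regression. *IEEE Trans. Inform. Theory* 55 (2009), 846–866.
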